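\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{CIH}{Condition (IH)}
\newtheorem*{CLB}{Condition (LB)}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\Lt}{{}^t\!L}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Neumann functions via reproducing kernels]{Neumann functions for elliptic systems via reproducing kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Choi and Kim on Neumann functions of divergence form elliptic systems with bounded measurable coefficients.
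The Dirac mass is approximated by kernels that reproduce local solutions of the adjoint system.
The resulting approximate Neumann functions coincide exactly away from the pole, so existence, symmetry, and the interior estimates follow from the energy inequality, with no iteration or compactness argument.
We also prove that the global pointwise bound is equivalent to local boundedness up to the boundary.
Bounded Lipschitz domains and Lipschitz graph domains are treated together.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Neumann function $N(x,y)$ of a strongly elliptic $m\times m$ system
\begin{equation}\label{eq:L}
(Lu)^i=-D_\alpha\bigl(A^{\alpha\beta}_{ij}(x)D_\beta u^j\bigr),\quad i=1,\ldots,m,
\end{equation}
in $\Omega\subset\bR^d$, $d\ge3$.
The coefficients are bounded and measurable, and need not be symmetric.
The set $\Omega$ is either a bounded Lipschitz domain or the region above a Lipschitz graph.

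For scalar equations, Green's functions were studied by Littman, Stampacchia, and Weinberger \cite{LSW} and by Gr\"uter and Widman \cite{GW}, and Neumann functions by Kenig and Pipher \cite{KP}.
Hofmann and Kim \cite{HK} constructed Green's functions for systems whose solutions obey an interior H\"older estimate, and Kang and Kim \cite{KK} obtained global bounds.
The Neumann counterpart is due to Choi and Kim \cite{CK}.
They showed that the interior H\"older estimate yields a Neumann function with the expected interior bounds, and that the global bound
\begin{equation}\label{eq:intro}
\abs{N(x,y)}\le C\abs{x-y}^{2-d}
\end{equation}
is then equivalent to a local boundedness estimate up to the boundary.

The construction in \cite{CK} follows the scheme of \cite{HK}, which is also the basis of the later work of Davey, Hill, and Mayboroda \cite{DHM}.
One first replaces the Dirac mass by a bump function.
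An $L^\infty$ estimate for the inhomogeneous system, proved by iteration, gives an $L^1$ bound for the approximate Neumann function.
A second iteration turns this into a pointwise bound, and Caccioppoli's inequality then gives an energy bound away from the pole.
Finally, one extracts a weakly convergent subsequence and proves symmetry by a double limit.
There are other routes.
One can integrate a Neumann heat kernel \cite{CKp}.
In the whole space, Ros\'en \cite{Ro} uses functional calculus and Barton \cite{Ba} descends from operators of higher order.
For scalar Neumann problems with lower order terms, see Kim and Sakellaris \cite{KS}.

Our aim is to prove the results of \cite{CK}, with the same hypotheses and the same dependence of constants, by a construction that needs none of the steps after the first.
The point is to choose the bump function differently.
The interior estimate says that $w\mapsto w(y)$ is bounded in the norm of $L^2(B_r(y))$ on solutions of the adjoint system $\Lt w=0$.
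Hence there is a matrix valued function $\Phi_r$, supported in that ball, such that
\[
w(y)=\int\Phi_r^T w\quad\text{for all such }w,\qquad \norm{\Phi_r}_{L^2}\le Cr^{-d/2}.
\]
Constants are solutions, so $\Phi_r$ is an approximate identity.
Let $N^r(\cdot,y)$ solve the Neumann problem with source $\Phi_r$.
We shall see that, outside $B_r(y)$, this function does not change when $r$ decreases.
It therefore defines $N(\cdot,y)$ there, and its energy estimate is already the basic estimate for $N$.
Pairing $N^r(\cdot,y)$ with its adjoint analogue at $x$ gives symmetry and the interior pointwise bound in one line.

For the Laplacian and a radial bump function, this is Newton's theorem that a radial mass has the same exterior potential as a point mass.
Reproducing kernels \cite{Ar} and the Hahn--Banach theorem were used in the existence theory of classical Green's functions by Garabedian and Schiffer \cite{GS} and by Lax \cite{La}.
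For rough coefficients, the closest idea known to us is that of Ros\'en \cite{Ro}, who defines the gradient of a fundamental solution by dualizing point evaluation on solutions in a half space.
Exact mean value formulas for scalar equations have been derived from the Green's function in \cite{LSW} and, following Caffarelli, by Blank and Hao \cite{BH}; our argument runs in the opposite direction.
We have not seen reproducing kernels used as the mollifiers in the scheme of \cite{HK,CK}, and this is what we add.

Section~\ref{pre} contains the definitions, Section~\ref{main} the statements, and Section~\ref{pf} the proofs.
Three elementary lemmas are proved in the Appendix.

We close with a word on the global results.
We obtain \eqref{eq:intro} by applying duality twice.
Duality is a standard tool for such estimates (see \cite{DM,HK}), and here it again requires neither iteration nor Caccioppoli's inequality.
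Our proof of the converse is a shortened form of the cutoff argument in \cite{KK,CK} and contains no new idea.
No result of the papers cited above is used in the proofs.

\section{Preliminaries}\label{pre}

\subsection{Basic notation}
We consider two cases.
In the \emph{bounded case}, $\Omega$ is a bounded Lipschitz domain.
In the \emph{graph case}, $\Omega=\{(x',x_d):x_d>\gamma(x')\}$, where $\gamma$ has Lipschitz constant $K$; then $\diam\Omega=\infty$, and a constant said to depend on $\Omega$ depends on it only through $K$.
We write
\[
\Omega_r(y)=\Omega\cap B_r(y),\quad \Sigma_r(y)=\partial\Omega\cap B_r(y),\quad d_y=\dist(y,\partial\Omega),
\]
and $2^*=2d/(d-2)$, $2_*=2d/(d+2)$.
Repeated indices are summed, and $e_1,\ldots,e_m$ is the standard basis of $\bR^m$.
For an open set $U$, the space $Y^{1,2}(U)$ consists of all $u\in L^{2^*}(U)$ with $Du\in L^2(U)$.
Set
\[
\begin{array}{llll}
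V=W^{1,2}(\Omega)^m, & \kappa=1/\abs{\partial\Omega}, & \av{u}=\kappa\int_{\partial\Omega}u & \text{in the bounded case},\\[3pt]
V=Y^{1,2}(\Omega)^m, & \kappa=0, & \av{u}=0 & \text{in the graph case},
\end{array}
\]
and let $H=\{u\in V:\av{u}=0\}$.
\emph{In the graph case all boundary data are zero, and all boundary integrals and compatibility conditions are to be omitted.}

In both cases we have (see Lemma~\ref{lem:sob})
\begin{equation}\label{eq:sob}
\norm{u}_{L^{2^*}(\Omega)}\le C(d,m,\Omega)\norm{Du}_{L^2(\Omega)},\quad\forall u\in H,
\end{equation}
so $H$ is a Hilbert space with norm $\norm{Du}_{L^2(\Omega)}$.
Also, it is clear that
\begin{equation}\label{eq:kappa}
\kappa r^{d-1}\le C(d,\Omega),\quad 0<r<\diam\Omega.
\end{equation}

In the bounded case we use the following standard facts; see \cite{EG}.
The trace is bounded from $W^{1,p}(\Omega)$ to $L^p(\partial\Omega)$ for $p=1,2$.
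At almost every $z\in\partial\Omega$ it is the limit of the averages over $\Omega_s(z)$ as $s\to0$.
The surface measure of $\Sigma_r(y)$ is at most $Cr^{d-1}$.

\subsection{Elliptic systems}
The coefficients in \eqref{eq:L} are real and measurable, and there are $\lambda,M>0$ such that
\[
A^{\alpha\beta}_{ij}(x)\xi^j_\beta\xi^i_\alpha\ge\lambda\abs{\xi}^2,\qquad
\abs{A^{\alpha\beta}_{ij}(x)\xi^j_\beta\eta^i_\alpha}\le M\abs{\xi}\abs{\eta},\qquad\forall\xi,\eta\in\bR^{md}.
\]
The adjoint $\Lt$ has coefficients $A^{\beta\alpha}_{ji}$.
The bilinear form of $L$ is
\[
\cB(u,\phi)=\int_\Omega A^{\alpha\beta}_{ij}D_\beta u^jD_\alpha\phi^i,
\]
and that of $\Lt$ is $(u,\phi)\mapsto\cB(\phi,u)$.

\subsection{Neumann boundary value problem}
Let $f\in L^{2_*}(\Omega)^m$ and $g\in L^2(\partial\Omega)^m$.
By the Lax--Milgram theorem, exactly one $u\in H$ satisfies
\begin{equation}\label{eq:weak}
\cB(u,\phi)=\int_\Omega f\cdot\phi+\int_{\partial\Omega}g\cdot\phi,\quad\forall\phi\in H.
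\end{equation}
If the data are \emph{compatible}, that is, $\int_\Omega f+\int_{\partial\Omega}g=0$, then \eqref{eq:weak} holds for constant $\phi$ and hence for all $\phi\in V$.
In that case $u$ is the solution in $H$ of the Neumann problem
\begin{equation}\label{eq:NP}
Lu=f\ \text{ in }\Omega,\qquad ADu\cdot n=g\ \text{ on }\partial\Omega.
\end{equation}

We write $Tf$ for the solution of \eqref{eq:weak} with $g=0$, and $\tilde Tf$ for its analogue for $\Lt$.
Adding a constant to $g$ does not affect \eqref{eq:weak}.
Thus $Tf$ solves \eqref{eq:NP} with the constant boundary datum $g=-\kappa\int_\Omega f$, and likewise for $\tilde Tf$.
Suppose $f=f_0-D_\alpha F_\alpha$ with $F_\alpha\in C_c^\infty(\Omega)^m$.
Testing with the solution and using \eqref{eq:sob} gives the energy estimate
\begin{equation}\label{eq:energy}
\norm{u}_{L^{2^*}(\Omega)}+\norm{Du}_{L^2(\Omega)}\le C\bigl(\norm{f_0}_{L^{2_*}(\Omega)}+\norm{F}_{L^2(\Omega)}\bigr)
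\end{equation}
for $u=Tf$ and for $u=\tilde Tf$.

\subsection{Neumann function}\label{sec:nf}
Following \cite{CK}, we call a measurable $m\times m$ matrix valued function $N$ on $\Omega\times\Omega$ a \emph{Neumann function} of $L$ if it has the three properties below.
\begin{enumerate}[(a)]
\item For every $y\in\Omega$, we have $N(\cdot,y)\in W^{1,1}_{loc}(\Omega)$ and $\av{N(\cdot,y)}=0$.
On each set $\Omega\setminus\overline{B_r(y)}$, $r>0$, the function $N(\cdot,y)$ is of class $W^{1,2}$ in the bounded case and $Y^{1,2}$ in the graph case.
\item For every $y\in\Omega$, $k=1,\ldots,m$, and $\phi\in C_c^\infty(\overline\Omega)^m$,
\[
\cB(N(\cdot,y)e_k,\phi)+\av{\phi^k}=\phi^k(y).
\]
\item For every $f\in C_c^\infty(\Omega)^m$, the function $y\mapsto\int_\Omega N(x,y)^Tf(x)\,dx$ represents $\tilde Tf$.
\end{enumerate}
Applying (c) to a countable dense family of $f$ shows that $N$ is unique up to a null set.

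\section{Main results}\label{main}

Our first hypothesis is an interior H\"older estimate.

\begin{CIH}
There are $\mu_0\in(0,1]$, $R_c\in(0,\infty]$, and $C_0>0$ with the following property.
Let $x\in\Omega$ and $0<R<d_x':=\min(d_x,R_c)$.
Every weak solution $w\in W^{1,2}(B_R(x))^m$ of $Lw=0$ or of $\Lt w=0$ is continuous in $B_R(x)$, and
\[
[w]_{C^{\mu_0}(B_{R/2}(x))}\le C_0R^{-\mu_0}\Bigl(\fint_{B_R(x)}\abs{w}^2\Bigr)^{1/2}.
\]
\end{CIH}

\begin{theorem}\label{thm1}
Assume \textup{(IH)}.
Then $L$ and $\Lt$ have Neumann functions $N$ and $\tilde N$.
For each $y\in\Omega$, both $N(\cdot,y)$ and $\tilde N(\cdot,y)$ belong to $C^{\mu_0}_{loc}(\Omega\setminus\{y\})$, and
\begin{equation}\label{eq:sym}
\tilde N(x,y)=N(y,x)^T,\quad\forall x,y\in\Omega,\ x\ne y.
\end{equation}
If $\Omega$ is bounded, $q>d/2$, and $f\in L^q(\Omega)^m$, $g\in L^2(\partial\Omega)^m$ are compatible, then the solution in $H$ of \eqref{eq:NP} is represented by
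\begin{equation}\label{eq:rep}
u(x)=\int_\Omega N(x,y)f(y)\,dy+\int_{\partial\Omega}N(x,y)g(y)\,d\sigma(y).
\end{equation}
In both cases, for all $y\in\Omega$ and $0<r<d_y'$, the functions $N$ and $\tilde N$ satisfy:
\begin{enumerate}[i)]
\item $\norm{N(\cdot,y)}_{L^{2^*}(\Omega\setminus B_r(y))}+\norm{DN(\cdot,y)}_{L^2(\Omega\setminus B_r(y))}\le Cr^{1-d/2}$.
\item $\norm{N(\cdot,y)}_{L^p(\Omega_r(y))}\le Cr^{2-d+d/p}$ for $1\le p<d/(d-2)$.
\item $\abs{\{x\in\Omega:\abs{N(x,y)}>t\}}\le Ct^{-d/(d-2)}$ for $t>(d_y')^{2-d}$.
\item $\norm{DN(\cdot,y)}_{L^p(\Omega_r(y))}\le Cr^{1-d+d/p}$ for $1\le p<d/(d-1)$.
\item $\abs{\{x\in\Omega:\abs{D_xN(x,y)}>t\}}\le Ct^{-d/(d-1)}$ for $t>(d_y')^{1-d}$.
\item $\abs{N(x,y)}\le C\abs{x-y}^{2-d}$ for $0<\abs{x-y}<d_y'/2$.
\item $\abs{N(x,y)-N(x',y)}\le C\abs{x-x'}^{\mu_0}\abs{x-y}^{2-d-\mu_0}$ for $2\abs{x-x'}<\abs{x-y}<d_y'/2$.
\end{enumerate}
Here $C=C(d,m,\lambda,M,\Omega,\mu_0,C_0)$, with an additional dependence on $p$ in ii) and iv).
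\end{theorem}

The second hypothesis is a local boundedness estimate that holds up to the boundary.

\begin{CLB}
There is $C_1>0$ with the following property.
Let $f\in C_c^\infty(\Omega)^m$ and $g\in C^\infty(\partial\Omega)^m$ be compatible, and let $u\in H$ solve \eqref{eq:NP} or the same problem for $\Lt$.
Then, for $x\in\Omega$ and $0<R<\diam\Omega$,
\[
\norm{u}_{L^\infty(\Omega_{R/2}(x))}\le C_1\bigl(R^{-d/2}\norm{u}_{L^2(\Omega_R(x))}+R^2\norm{f}_{L^\infty(\Omega_R(x))}+R\norm{g}_{L^\infty(\Sigma_R(x))}\bigr).
\]
\end{CLB}

In the next two theorems, $N$ and $\tilde N$ are the functions of Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
Assume \textup{(IH)} and \textup{(LB)}. Then
\begin{equation}\label{eq:global}
\abs{N(x,y)}\le C\abs{x-y}^{2-d},\quad\forall x,y\in\Omega,\ x\ne y.
\end{equation}
Moreover, $N$ and $\tilde N$ satisfy i)--v) for all $y\in\Omega$, $r>0$, and $t>0$.
The constants depend only on $d,m,\lambda,M,\Omega,C_1$, and on $p$ in ii) and iv).
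\end{theorem}

\begin{theorem}\label{thm3}
Assume \textup{(IH)}, and suppose that \eqref{eq:global} holds with a constant $C_2$.
Then \textup{(LB)} holds with $C_1=C_1(d,m,\lambda,M,\Omega,C_2)$.
\end{theorem}

\begin{remark}
The bounded case with $R_c=\infty$ gives the three theorems of \cite[Section~3]{CK}.
The graph case gives the two theorems of \cite[Section~5]{CK}, where the hypotheses are called (IH$'$) and (LB$'$).
\end{remark}

\section{Proofs of main theorems}\label{pf}

\subsection{Proof of Theorem~\ref{thm1}}
Fix $y\in\Omega$, and write $B_r=B_r(y)$ for $0<r<d_y'$.

\medskip\noindent\emph{Step 1. The kernels.}
Let $X_r\subset L^2(B_r)^m$ be the linear space of weak solutions $w\in W^{1,2}(B_r)^m$ of $\Lt w=0$.
By (IH),
\[
\abs{w(y)}\le\fint_{B_{r/2}}\abs{w}+r^{\mu_0}[w]_{C^{\mu_0}(B_{r/2})}\le Cr^{-d/2}\norm{w}_{L^2(B_r)},\quad\forall w\in X_r.
\]
Apply the Hahn--Banach and Riesz theorems to each functional $w\mapsto w^k(y)$.
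We obtain the columns of an $m\times m$ matrix valued function $\Phi_r=\Phi_{r,y}$, extended by zero outside $B_r$, such that
\begin{equation}\label{eq:kernel}
\int\Phi_r^Tw=w(y)\quad\forall w\in X_r,\qquad\norm{\Phi_r}_{L^2}\le Cr^{-d/2}.
\end{equation}
Since $X_r$ contains the constants, $\int\Phi_r$ is the identity matrix.
For any $u\in L^2_{loc}(\Omega)^m$ we therefore have
\begin{equation}\label{eq:approx}
\Bigl\lvert\int\Phi_r^Tu-u(y)\Bigr\rvert\le C\Bigl(\fint_{B_r}\abs{u-u(y)}^2\Bigr)^{1/2}.
\end{equation}
The right side tends to $0$ with $r$ if $u$ is continuous at $y$.
By Lebesgue's differentiation theorem, it does so for almost every $y$ in any case.

Let $N^r=N^r(\cdot,y)$ be the matrix whose $k$-th column is $T(\Phi_re_k)$.
Then
\begin{equation}\label{eq:Nr}
\cB(N^re_k,\phi)+\av{\phi^k}=\int\Phi_re_k\cdot\phi,\quad\forall\phi\in V.
\end{equation}
H\"older's inequality gives $\norm{\Phi_r}_{L^{2_*}}\le Cr^{1-d/2}$, so by \eqref{eq:energy},
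\begin{equation}\label{eq:Nr-energy}
\norm{N^r}_{L^{2^*}(\Omega)}+\norm{DN^r}_{L^2(\Omega)}\le Cr^{1-d/2}.
\end{equation}
If $u\in H$ solves the analogue of \eqref{eq:weak} for $\Lt$, then computing $\cB(N^re_k,u)$ in two ways gives
\begin{equation}\label{eq:dual}
\int_\Omega(N^r)^Tf+\int_{\partial\Omega}(N^r)^Tg=\int\Phi_r^Tu.
\end{equation}

\medskip\noindent\emph{Step 2. The Neumann function.}
Let $f\in C_c^\infty(\Omega\setminus\overline{B_r})^m$, $g=0$, and $0<s\le r$.
Then $u=\tilde Tf$ belongs to $X_s$, so \eqref{eq:dual} and \eqref{eq:kernel} give $\int_\Omega(N^s)^Tf=u(y)$.
This does not depend on $s$.
Hence $N^s=N^r$ almost everywhere in $\Omega\setminus\overline{B_r}$, and we may define $N(\cdot,y)$ on $\Omega\setminus\{y\}$ by
\begin{equation}\label{eq:def}
N(\cdot,y)=N^r(\cdot,y)\quad\text{in }\Omega\setminus\overline{B_r},\qquad 0<r<d_y'.
\end{equation}
By \eqref{eq:Nr}, its columns solve $Lw=0$ in $\Omega\setminus\{y\}$.
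We take the representative in $C^{\mu_0}_{loc}(\Omega\setminus\{y\})$ provided by (IH), and set $N(y,y)=0$.
We have also shown that
\begin{equation}\label{eq:off}
(\tilde Tf)(y)=\int_\Omega N(\cdot,y)^Tf,\quad\forall f\in C_c^\infty(\Omega\setminus\{y\})^m,
\end{equation}
where $\tilde Tf$ is continuous near $y$.

Estimate i) is now \eqref{eq:Nr-energy}, and ii)--v) follow from it by Lemma~\ref{lem:dyadic}.
Here $DN(\cdot,y)$ denotes, for the moment, the gradient in $\Omega\setminus\{y\}$.
Since $N(\cdot,y)-N^r$ vanishes outside $\overline{B_r}$, the estimates ii), iv), \eqref{eq:Nr-energy}, and H\"older's inequality give, for $1\le p<d/(d-2)$,
\begin{equation}\label{eq:conv}
\norm{N(\cdot,y)-N^r}_{L^p(\Omega)}\le Cr^{2-d+d/p},\qquad\norm{DN(\cdot,y)-DN^r}_{L^1(\Omega)}\le Cr.
\end{equation}
Both bounds tend to $0$ with $r$.
In particular, $N(\cdot,y)\in W^{1,1}_{loc}(\Omega)$, and the rest of property (a) follows from \eqref{eq:def}.

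Letting $r\to0$ in \eqref{eq:Nr} and using \eqref{eq:approx}, we obtain (b).
Next, let $f\in L^q(\Omega)^m$, $q>d/2$, have bounded support, and let $g\in L^2(\partial\Omega)^m$.
The exponent conjugate to $q$ is admissible in \eqref{eq:conv}, and the trace of $N^r$ does not depend on $r$.
Letting $r\to0$ in \eqref{eq:dual}, we find
\begin{equation}\label{eq:rep-adj}
u(y)=\int_\Omega N(\cdot,y)^Tf+\int_{\partial\Omega}N(\cdot,y)^Tg\quad\text{for a.e. }y\in\Omega.
\end{equation}
This contains (c).
Exchanging $L$ and $\Lt$, we obtain $\tilde\Phi_r$, $\tilde N^r$, and $\tilde N$ with the corresponding properties.

\medskip\noindent\emph{Step 3. Symmetry and pointwise estimates.}
Let $x\ne y$, and choose $r\le\abs{x-y}/2$ with $0<r<\min(d_x',d_y')$.
Put $v=N^r(\cdot,y)e_k$ and $\tilde v=\tilde N^r(\cdot,x)e_l$; both belong to $H$.
In $B_r(x)$ we have $v=N(\cdot,y)e_k$ and $Lv=0$.
In $B_r(y)$ we have $\tilde v=\tilde N(\cdot,x)e_l$ and $\Lt\tilde v=0$.
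By \eqref{eq:kernel}, \eqref{eq:Nr}, and their adjoint versions,
\begin{equation}\label{eq:pair}
N_{lk}(x,y)=\int\tilde\Phi_{r,x}e_l\cdot v=\cB(v,\tilde v)=\int\Phi_{r,y}e_k\cdot\tilde v=\tilde N_{kl}(y,x).
\end{equation}
This is \eqref{eq:sym}.
It shows that $N$ and $\tilde N$ are continuous in each variable off the diagonal, and hence jointly measurable.
Thus they are Neumann functions.
Formula \eqref{eq:rep} is \eqref{eq:rep-adj} for $\tilde N$, rewritten by means of \eqref{eq:sym}; the boundary values of $N(x,\cdot)$ are understood as traces.

Finally, let $\delta=\abs{x-y}\in(0,d_y'/2)$.
Then $d_x'\ge d_y'-\delta>\delta$, so we may take $r=\delta/2$ in \eqref{eq:pair}.
By \eqref{eq:Nr-energy}, we have $\abs{\cB(v,\tilde v)}\le Cr^{2-d}$, which is vi).
If also $2\abs{x-x'}<\delta$, let $z=(x+x')/2$.
Then $x,x'\in B_{\delta/4}(z)$, the ball $B_{\delta/2}(z)$ is disjoint from $B_{\delta/4}(y)$, and $d_z'>\delta/2$.
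By (IH), H\"older's inequality, and i),
\[
[N(\cdot,y)]_{C^{\mu_0}(B_{\delta/4}(z))}\le C\delta^{1-d/2-\mu_0}\norm{N(\cdot,y)}_{L^{2^*}(\Omega\setminus B_{\delta/4}(y))}\le C\delta^{2-d-\mu_0}.
\]
This is vii), and the same arguments apply to $\tilde N$.\qed

\subsection{Proof of Theorem~\ref{thm2}}
Let $y\in\Omega$, $0<r<\diam\Omega$, and $f\in C_c^\infty(\Omega\setminus\overline{B_r(y)})^m$.
The function $u=\tilde Tf$ has the constant boundary datum $-\kappa\int_\Omega f$, so (LB) applies to it.
By \eqref{eq:off}, (LB), and H\"older's inequality,
\begin{equation}\label{eq:key}
\Bigl\lvert\int_\Omega N(\cdot,y)^Tf\Bigr\rvert=\abs{u(y)}\le Cr^{1-d/2}\norm{u}_{L^{2^*}(\Omega_r(y))}+C\kappa r\Bigl\lvert\int_\Omega f\Bigr\rvert.
\end{equation}
The constant does not involve $\mu_0$ or $C_0$.
We use \eqref{eq:key} twice.

First take $f=f_0-D_\alpha F_\alpha$ with $f_0,F_\alpha\in C_c^\infty(\Omega\setminus\overline{B_r(y)})^m$.
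We have $\int_\Omega f=\int_\Omega f_0$, and $\kappa\ne0$ only if $\Omega$ is bounded.
Since $r<\diam\Omega$, the last term in \eqref{eq:key} is at most $Cr^{1-d/2}\norm{f_0}_{L^{2_*}(\Omega)}$.
Integrating by parts and using \eqref{eq:energy}, we get
\[
\Bigl\lvert\int_\Omega N(\cdot,y)^Tf_0+D_\alpha N(\cdot,y)^TF_\alpha\Bigr\rvert\le Cr^{1-d/2}\bigl(\norm{f_0}_{L^{2_*}(\Omega)}+\norm{F}_{L^2(\Omega)}\bigr).
\]
By duality, i) holds for $r<\diam\Omega$, and it is trivial for $r\ge\diam\Omega$.
Lemma~\ref{lem:dyadic} then gives ii)--v) for all $r,t>0$.
The same holds for $\tilde N$.

Next, let $x\ne y$, $r=\abs{x-y}/3$, and $f\in C_c^\infty(\Omega_r(x))^m$.
By \eqref{eq:off} and \eqref{eq:sym},
\[
u(z)=\int_{\Omega_r(x)}\tilde N(z,\xi)f(\xi)\,d\xi,\quad\forall z\in\Omega_r(y).
\]
For $\xi\in\Omega_r(x)$, the set $\Omega_r(y)$ lies outside $B_r(\xi)$.
Minkowski's inequality and i) for $\tilde N$ therefore give $\norm{u}_{L^{2^*}(\Omega_r(y))}\le Cr^{1-d/2}\norm{f}_{L^1(\Omega)}$.
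Inserting this in \eqref{eq:key} and using \eqref{eq:kappa}, we obtain
\[
\Bigl\lvert\int_\Omega N(\cdot,y)^Tf\Bigr\rvert\le Cr^{2-d}\norm{f}_{L^1(\Omega)},\quad\forall f\in C_c^\infty(\Omega_r(x))^m.
\]
Since $N(\cdot,y)$ is continuous at $x$, this proves \eqref{eq:global}.\qed

\subsection{Proof of Theorem~\ref{thm3}}
By \eqref{eq:sym}, the hypothesis is the same for $L$ and $\Lt$.
It thus suffices to consider a solution $u\in H$ of the Neumann problem for $\Lt$ with data $f,g$ as in (LB).
Let $y\in\Omega$ be a point at which the right side of \eqref{eq:approx} tends to $0$, and let $0<\rho<\diam\Omega$.
All balls below are centered at $y$.
We shall prove that
\begin{equation}\label{eq:goal}
\abs{u(y)}\le C\rho^{1-d/2}E,
\end{equation}
where
\[
E=\rho^{-1}\norm{u}_{L^2(\Omega_\rho)}+\rho^{d/2+1}\norm{f}_{L^\infty(\Omega_\rho)}+\rho^{d/2}\norm{g}_{L^\infty(\Sigma_\rho)}.
\]
Taking $\rho=R/2$ and almost every $y\in\Omega_{R/2}(x)$ then gives (LB).

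Let $v=N(\cdot,y)e_k$ and $v_r=N^r(\cdot,y)e_k$, where $r<\min(\rho/8,d_y')$.
Put $S=\Omega_{\rho/2}\setminus B_{\rho/4}$.
We apply Lemma~\ref{lem:cacc} twice.
For $u$, with $U=B_\rho$ and $\eta=1$ on $B_{\rho/2}$, it gives
\begin{equation}\label{eq:cacc-u}
\norm{Du}_{L^2(S)}+\rho^{-d/2}\norm{u}_{L^1(\Sigma_{\rho/2})}\le CE.
\end{equation}
For $v_r$ we take $U=B_\rho\setminus\overline{B_{\rho/8}}$ and $\eta=1$ on $S$.
In $\Omega\cap U$ we have $v_r=v$, and by \eqref{eq:Nr} the data of $v_r$ in $U$ are $0$ and $-\kappa e_k$.
The lemma, \eqref{eq:global}, and \eqref{eq:kappa} give
\begin{equation}\label{eq:cacc-v}
\norm{Dv}_{L^2(S)}+\rho^{-1}\norm{v}_{L^2(S)}\le C\rho^{-1}\norm{v}_{L^2(\Omega\cap U)}+C\kappa\rho^{d/2}\le C\rho^{1-d/2}.
\end{equation}
The bound \eqref{eq:global} passes to the trace of $v$.
Summing over dyadic annuli, we find
\begin{equation}\label{eq:L1}
\norm{v}_{L^1(\Omega_\rho)}\le C\rho^2,\qquad\norm{v}_{L^1(\Sigma_\rho)}\le C\rho.
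\end{equation}

Choose $\zeta\in C_c^\infty(B_{\rho/2})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{\rho/4}$, and $\abs{D\zeta}\le16/\rho$.
Test \eqref{eq:Nr} with $\zeta u$, test the equation for $u$ with $\zeta v_r$, and subtract.
Letting $r\to0$ by means of \eqref{eq:approx} and \eqref{eq:conv}, we obtain
\[
u^k(y)=\int_S A^{\alpha\beta}_{ij}\bigl(D_\beta v^j\,u^iD_\alpha\zeta-v^jD_\beta\zeta\,D_\alpha u^i\bigr)+\int_\Omega\zeta f\cdot v+\int_{\partial\Omega}\zeta g\cdot v+\av{\zeta u^k}.
\]
Each of the four terms is at most $C\rho^{1-d/2}E$ in absolute value.
For the first this follows from \eqref{eq:cacc-u} and \eqref{eq:cacc-v}, for the next two from \eqref{eq:L1}, and for the last from \eqref{eq:cacc-u} and \eqref{eq:kappa}.
This proves \eqref{eq:goal}, with a constant depending only on $d,m,\lambda,M,\Omega,C_2$.\qed

\section{Appendix}

The following three facts are standard. We include their proofs for completeness.

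\begin{lemma}\label{lem:sob}
Inequality \eqref{eq:sob} holds.
\end{lemma}

\begin{proof}
In the bounded case, let $c=\fint_\Omega u$.
The Sobolev--Poincar\'e and trace inequalities bound $\norm{u-c}_{L^{2^*}(\Omega)}$ and $\abs{c}=\abs{\av{u-c}}$ by $C\norm{Du}_{L^2(\Omega)}$.

In the graph case, let $\bar u(x',t)=u(x',\gamma(x')+\abs{t})$.
The map $(x',t)\mapsto(x',\gamma(x')+t)$ is bi-Lipschitz and preserves measure.
Hence $\bar u\in Y^{1,2}(\bR^d)^m$ and $\norm{D\bar u}_{L^2}\le C(d,K)\norm{Du}_{L^2(\Omega)}$.
Fix $\chi\in C_c^\infty(B_2(0))$ equal to $1$ on $B_1(0)$.
Apply Sobolev's inequality in $\bR^d$ to $\chi(\cdot/R)\bar u$, and let $R\to\infty$.
The term containing $D\chi$ is at most $C\norm{\bar u}_{L^{2^*}(\{\abs{x}>R\})}$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $(s,a)$ be $(2^*,d-2)$ or $(2,d-1)$, and let $0<R\le\infty$.
Suppose that $\norm{w}_{L^s(\Omega\setminus B_r(y))}\le C'r^{1-d/2}$ for $0<r<R$.
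Then
\[
\norm{w}_{L^p(\Omega_r(y))}\le Cr^{d/p-a},\qquad\abs{\{x\in\Omega:\abs{w(x)}>t\}}\le Ct^{-d/a}
\]
for $0<r<R$, $1\le p<d/a$, and $t>R^{-a}$.
The constants depend on $d$ and $C'$, and the first also on $p$.
\end{lemma}

\begin{proof}
In both cases $1-d/2=d/s-a$ and $d/a<s$.
By H\"older's inequality, the $L^p$ norm of $w$ on $\Omega_{2^{-j}r}(y)\setminus B_{2^{-j-1}r}(y)$ is at most $C(2^{-j}r)^{d/p-a}$.
Summing over $j\ge0$ gives the first bound.
By Chebyshev's inequality, $\abs{\{\abs{w}>t\}}\le Cr^d+Ct^{-s}r^{d-as}$.
The choice $r=t^{-1/a}$ gives the second bound.
\end{proof}

\begin{lemma}[Caccioppoli's inequality]\label{lem:cacc}
Let $0<\rho<\diam\Omega$, let $U\subset B_\rho(y)$ be open, and let $\eta\in C_c^\infty(U)$ satisfy $0\le\eta\le1$ and $\abs{D\eta}\le16/\rho$.
Let $w\in H$ solve \eqref{eq:NP}, or the same problem for $\Lt$, with data $f,g$ that are bounded in $U$.
Set
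\[
E=\rho^{-1}\norm{w}_{L^2(\Omega\cap U)}+\rho^{d/2+1}\norm{f}_{L^\infty(\Omega\cap U)}+\rho^{d/2}\norm{g}_{L^\infty(\partial\Omega\cap U)}.
\]
Then
\[
\norm{\eta Dw}_{L^2(\Omega)}+\rho^{-d/2}\norm{\eta w}_{L^1(\partial\Omega)}\le C(d,m,\lambda,M,\Omega)E.
\]
\end{lemma}

\begin{proof}
Let $J=\norm{\eta Dw}_{L^2(\Omega)}$.
H\"older's inequality gives $\norm{w}_{L^1(\Omega\cap U)}\le C\rho^{d/2+1}E$.
In the bounded case, the trace inequality and $\rho<\diam\Omega$ give
\[
\norm{\eta w}_{L^1(\partial\Omega)}\le C\norm{\eta w}_{W^{1,1}(\Omega)}\le C\rho^{d/2}(J+E).
\]
Testing the equation with $\eta^2w\in V$, we obtain
\[
\lambda J^2\le CJE+\norm{f}_{L^\infty(\Omega\cap U)}\norm{w}_{L^1(\Omega\cap U)}+\norm{g}_{L^\infty(\partial\Omega\cap U)}\norm{\eta w}_{L^1(\partial\Omega)}\le CE(J+E).
\]
Hence $J\le CE$, and the boundary estimate follows.
\end{proof}

\end{document}
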